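# Interlacing Wigner eigenvalues: four moments, critical regularity, and a functional limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Schröder found the fluctuations of $\operatorname{Tr}f(H)-\operatorname{Tr}f(\widehat H)$, where $\widehat H$ is a minor of a Wigner matrix $H$. They assumed $f\in H^2$ and bounded moments of all orders. We prove their limit theorem under a fourth moment assumption, which is necessary. We allow test functions in $H^{3/2}$ or $W^{3/2,1}$, and show that $3/2$ is the exact threshold in the scale $W^{s,1}$. We also prove the limit theorem on every mesoscopic scale in the bulk, and a functional limit theorem for Kerov's diagrams in the uniform norm. For the GUE we reach the optimal class $H^1$.

## 1. Introduction

Let $H=(h_{ij})=N^{-1/2}(x_{ij})$ be an $N\times N$ Hermitian matrix. The entries $x_{ij}$, $i\le j$, are independent and centred, and their laws may depend on $N$. We use two assumptions.

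**(A)** For some constant $\mu$: $\mathbb E|x_{ij}|^2=1$ and $\mathbb E|x_{ij}|^4\le\mu$ for $i<j$, and $\mathbb Ex_{ii}^2\le\mu$.

**(B)** The variables $|x_{ij}|^4$ ($i<j$) and $x_{ii}^2$ are uniformly integrable. Moreover $\mathbb Ex_{ij}^2=\sigma_2\in\mathbb C$ for $i<j$, and $\mathbb E|x_{1j}|^4=\sigma_4$ for $j>1$.

Both hold for normalized i.i.d. off-diagonal entries with finite fourth moment and i.i.d. diagonal entries with finite variance.

Let $\widehat H$ be $H$ without its first row and column. Let $\rho$ be the semicircle density on $[-2,2]$ and $F$ its distribution function. Put
$$\Delta_N(f)=\operatorname{Tr}f(H)-\operatorname{Tr}f(\widehat H)-\Omega_f,\qquad \Omega_f=\frac1\pi\int_{-2}^2\frac{f(x)\,dx}{\sqrt{4-x^2}}.$$
Kerov's diagram is $w_N(E)=\operatorname{Tr}|H-E|-\operatorname{Tr}|\widehat H-E|$. It converges uniformly to the Vershik–Kerov–Logan–Shepp curve $\Omega(E)=\Omega_{|\cdot-E|}$ [Bu].

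### Previous results

Erdős and Schröder [ES1] found the limit law of $\sqrt N\Delta_N(f)$ for $f\in H^2$, and that of $\sqrt N(w_N(E)-\Omega(E))$ for fixed $E$. They assume bounded moments of all orders, and obtain $\mathbb E\Delta_N(f)=O(N^{-2/3+\epsilon})$. They remark without proof that $f\in H^1$, with a condition at the edges, suffices.

Under the same moment assumption, [ES2] treats the related statistic $f(H)_{11}$ for $f$ of bounded variation. Tightness of the corresponding distribution function process is left open there.

Under four moments, the fluctuations of $f(H)_{11}$ are known for $f\in H^s$, $s>3$ [PRS, ORS]. Sodin [So] transfers such results to $\Delta_N(f)$ for analytic $f$. Other ensembles are treated in [GZ, CE, DD]. I know of no stronger result on $\Delta_N$ for Wigner matrices.

### New results

Define
$$\omega_g(t)=\sup_{|y|\le t}\|g(\cdot+y)-2g+g(\cdot-y)\|_{L^1}.$$
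Let $\mathcal G$ be the set of real $g\in L^1\cap L^2$ with $\omega_g(t)=o(\sqrt t)$ as $t\to0$. Call $f:\mathbb R\to\mathbb R$ *admissible* if it agrees near $[-2,2]$ with a primitive of some $g\in\mathcal G$.

A compactly supported $g$ in $W^{1/2,1}$ or $H^{1/2}$ lies in $L^2$ and satisfies $\omega_g(t)\le C\sqrt t\,\|g\|$. By density of smooth functions it lies in $\mathcal G$. So functions that are locally in $W^{3/2,1}$ or $H^{3/2}$ are admissible. So are functions with $f'\in BV$, and $|x-E|^\alpha$ for every $E$ and every $\alpha>1/2$.

Let $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ be the orthonormal polynomials of $\rho$. Set
$$c_k=\int f'U_k\,\rho,\qquad V_f=\sum_{k\ge1}\kappa_kc_k^2,$$
$$\kappa_1=\sigma_4-1,\qquad \kappa_k=1+|\sigma_2|^2\tau_k\quad(k\ge2),\qquad \tau_k=\frac1{k!}\sum_{\pi\in S_k}\sigma_2^{\operatorname{asc}\pi}\,\overline{\sigma_2}^{\,\operatorname{des}\pi}.$$
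Here asc and des count ascents and descents. For real $\sigma_2$ and $k\ge2$, this gives $\kappa_k=1+\sigma_2^{k+1}$.

**Theorem 1 (limit theorem).** Assume (A) and (B), and let $f$ be admissible. Then
$$\sqrt N\Delta_N(f)=c_0x_{11}+X_N+o_{\mathbb P}(1),$$
where $X_N$ is independent of $x_{11}$ and $X_N\Rightarrow\mathcal N(0,V_f)$.

Suppose also that $f'\in L^p$ near $\pm2$ for some $p>2$. Then the same holds for $\operatorname{Tr}f(H-h_{11})-\operatorname{Tr}f(\widehat H-h_{11})-\Omega_f$, with $c_0$ replaced by $c_0-\Omega_{f'}$.

**Theorem 2 (linearization).** Assume (A), and let $f$ be a primitive of $g\in L^1\cap L^2$. The centred random variable $L_N(g)$ defined in (3.3) satisfies
$$\mathbb E|\Delta_N(f)-L_N(g)|\le C\varepsilon_N(g),\qquad N\,\mathbb EL_N(g)^2\le C\|g\|_2^2,$$
where $C=C(\mu)$ and $\varepsilon_N(g)=\sum_{k\ge0}2^{-k}\omega_g(2^k/N)$.

In particular, $\mathbb E\Delta_N(f)=O(N^{-1}\log N)$ if $g\in BV$, which covers compactly supported $f\in H^2$. For $f\in C_c^3$ the bound is $O(N^{-1})$.

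**Theorem 3 (all mesoscopic scales).** Assume (A) and (B). Suppose that $H$ is real ($\beta=1$) or that $|\sigma_2|<1$ ($\beta=2$). Let $|E|<2$, let $f$ be a primitive of a function in $\mathcal G$, and let $\ell\to0$ with $N\ell\to\infty$. Then
$$\sqrt{N\ell}\;\Delta_N\Big(f\big(\tfrac{\cdot-E}{\ell}\big)\Big)\Rightarrow\mathcal N\Big(0,\tfrac2\beta\,\rho(E)\|f'\|_2^2\Big).$$

**Theorem 4 (functional limit).** Assume (A) and (B).

(a) Suppose $x_{11}\Rightarrow\xi$. Then $W_N=\sqrt N(w_N-\Omega)$ converges in law, in the uniform norm on $\mathbb R$, to
$$W(E)=\xi c_0(E)+\sum_{k\ge1}\sqrt{\kappa_k}\,\gamma_kc_k(E),\qquad c_k(E)=\int\operatorname{sgn}(x-E)U_k(x)\rho(x)\,dx.$$
The $\gamma_k$ are independent standard Gaussians, independent of $\xi$. For the shifted diagram $w_N(\cdot+h_{11})$ the limit is $W+\xi\Omega'$.

(b) The processes $\Theta_N(E)=\sqrt N\big(\mathbf 1_{(-\infty,E]}(H)_{11}-F(E)\big)$ are tight in $D[-3,3]$, with continuous limit points.

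Part (b) answers the question in [ES2]. For the GOE and GUE, $W$ has the law of $\sqrt{2/\beta}\,(B_1-2B_{F(E)})$, where $B$ is a Brownian motion. Hence for these ensembles
$$\sqrt N\,\|w_N-\Omega\|_\infty\Rightarrow\sqrt{2/\beta}\,\max_{0\le t\le1}|B_1-2B_t|.$$

**Theorem 5 (GUE).** For the GUE, $\sqrt N\Delta_N(f)\Rightarrow\mathcal N(0,\int f'^2\rho)$ for every $f$ that is $H^1$ near $[-2,2]$.

**Proposition 6 (optimality).**

(a) For normalized i.i.d. off-diagonal entries with infinite fourth moment, and $\mathbb Ex_{11}^2\le\mu$, the sequence $\sqrt N\Delta_N(x^2)$ is not tight.

(b) Let $H$ be as in Theorem 3. Each space $W^{s,1}$ with $s<3/2$, and each space $H^s$ with $s<1$, contains a continuous $f$ supported in $[-1,1]$ for which $\sqrt N\Delta_N(f)$ is not tight.

I do not prove the $H^1$ statement for general Wigner matrices, and I do not study the rates for higher moments given in [ES1]. For the diagrams and the shifted statistic, the coefficient of $x_{11}$ above has the opposite sign to that in the arXiv version of [ES1]. The identity $w_N(E)=E-h_{11}$ for large $E$ is a check on the sign.

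### Method

We linearize the *argument* of a resolvent entry. It is bounded, so the Taylor remainder is controlled by second moments of a quadratic form. We then sum the remainder over dyadic scales.

Linearizing the Markov correspondence is an idea of [So]. Dyadic Poisson decompositions were used for linear statistics in [SW].

To reach the critical exponent we need a local semicircle law with no logarithmic loss under exactly four moments; compare [CMS, GNT1, GNT2]. We prove one in Section 2. The proof uses monotonicity in the spectral parameter, as in [CMS], and a second-moment form of fluctuation averaging [EYY].

Throughout, $N$ is large, $\operatorname{av}_i=N^{-1}\sum_i$, and $\lesssim$ hides constants independent of $N$ and of the spectral parameter. In Sections 2 and 3 these constants depend only on $\mu$.

## 2. A local law under four moments

### Notation and standard identities

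Write $z=x+i\eta$ with $\eta>0$, and put $q=1/(N\eta)$. Let $m(z)=\int\rho(t)(t-z)^{-1}dt$ and $S_*=z+m=-1/m$. Recall that $|m|\le\min(1,1/\eta)$.

For an index set $T$, let $G^T$ be the resolvent of $H$ with the rows and columns in $T$ removed, padded with zeros. Put $s^T=N^{-1}\operatorname{Tr}G^T$ and $S^T=z+s^T$. We omit $T$ when it is empty.

Let $a_i$ be the $i$th column of $H$ with its diagonal entry set to zero, and let $\mathbb E_i$ denote expectation over row $i$. Schur's formula reads
$$R_i^T:=-1/G_{ii}^T=S^{Ti}+Y_i^T,\qquad Y_i^T=a_i^*G^{Ti}a_i-s^{Ti}-h_{ii}.$$
Put $\theta_i^T=\operatorname{Im}R_i^T/|R_i^T|\le1$.

A holomorphic self-map $\Phi$ of the upper half-plane satisfies $|\Phi'|\le\operatorname{Im}\Phi/\eta$, by the Schwarz–Pick lemma. With $z_k=x+i2^k\eta$, it follows that
$$2^{-k}\le|\Phi(z_k)/\Phi(z)|\le2^k.\tag{2.1}$$
This applies to $S^T$ and $G^T_{ii}$.

We have $s^T-s^{Ti}=-(R_i^T)'/(NR_i^T)$ and $G^T-G^{Ti}=G^Te_ie_i^*G^T/G_{ii}^T$. Together with the Ward identity $G^*G=\operatorname{Im}G/\eta$, these give
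$$|S^T-S^{Ti}|\le q\theta_i^T,\qquad \|G^T-G^{Ti}\|_{HS}=\theta_i^T/\eta.\tag{2.2}$$

For $M$ independent of row $i$, the forms $a_i^*Ma_i$ and $a_i^*M\bar a_i$ have conditional variance $\lesssim N^{-2}\|M\|_{HS}^2$. The off-diagonal part of $a_i^*Ma_i$ has fourth moment $\lesssim N^{-4}\|M\|_{HS}^4$, by Burkholder's inequality applied twice. Since $q\eta=1/N$, the variance bound gives
$$\mathbb E_i|Y_i^T|^2\lesssim q\operatorname{Im}S^{Ti},\qquad \mathbb E_i(\operatorname{Im}R_i^T)^2\lesssim(\operatorname{Im}S^{Ti})^2.\tag{2.3}$$

Fix $K=800$ and $\delta=10^{-8}$, and put
$$Z_i=|h_{ii}|+\sum_{j\ne i}|h_{ij}|^2\mathbf 1(|h_{ij}|>N^{-1/4}).$$
By (A), $\mathbb EZ_i\lesssim N^{-1/2}$ and $\mathbb EZ_i^2\lesssim N^{-1}$.

**Proposition 7.** Under (A), for all $z$ in the upper half-plane,
$$\mathbb E|s-m|\lesssim q.\tag{2.4}$$
If in addition all $|h_{ij}|\le\delta$, then for $\Lambda\ge1$,
$$\mathbb P(|G_{ii}|>K)\lesssim q^2,\qquad \big\|\mathbf 1(Z_1\le\Lambda N^{-1/2})\min(1,|1+mR_1|)\big\|_{L^3(\mathbb P)}\lesssim\Lambda\sqrt q.\tag{2.5}$$

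### Proof of Proposition 7

**Step 0: truncation.** Let $t=\delta\sqrt N$. For an off-diagonal entry $y=x_{ij}$, set
$$y'=y\mathbf 1(|y|\le t),\qquad p=4t^{-4}\mathbb E|y|^4\mathbf 1(|y|>t),\qquad d=1-\mathbb E|y'|^2.$$
Then $d\le pt^2/4$ and $|\mathbb Ey'|^2\le pd$.

If $p>0$, there is a two-point variable $\zeta$ with
$$\mathbb E\zeta=-(1-p)\mathbb Ey'/p,\qquad \mathbb E|\zeta|^2=1-d+d/p,\qquad |\zeta|^2\le2\,\mathbb E|\zeta|^2\le t^2.$$
Using independent randomness, replace $y$ by $\zeta$ with probability $p$, and by $y'$ otherwise. The new entry has mean $0$, variance $1$ and fourth moment at most $5\mu$.

For a diagonal entry do the same with $p=t^{-2}\mathbb Ey^2\mathbf 1(|y|>t)$ and the constant $\zeta=-(1-p)\mathbb Ey'/p$.

The new matrix satisfies (A) with $5\mu$, and its entries are bounded by $\delta$. Each entry is changed with probability at most $2p$. So the expected number of changes is $O(1)$, and it is $o(1)$ under (B). Each change moves $s$ by at most $4q$. We may therefore assume $|h_{ij}|\le\delta$.

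Let $\psi(t)=\min(t,t^2)$. We then have
$$\mathbb P(Z_i>t)\lesssim(Nt)^{-2}\quad(t\ge3\delta),\qquad \|\operatorname{av}_i\psi(Z_i)\|_2\lesssim N^{-1}.\tag{2.6}$$
The first bound follows from Bennett's inequality,
$$\mathbb P(Z_i-\mathbb EZ_i>t)\le\big(e\operatorname{Var}Z_i/(\delta t)\big)^{t/\delta}.$$
For the second, split $Z_i$ into the terms with $j\ge i$ and those with $j<i$. Each of the two resulting families is independent over $i$. Now use $\psi(t)\le t^2$ for the means and $\psi(t)^2\le t^2$ for the variances.

In Steps 1–5 we assume $q\le q_0=10^{-4}$. Let $c_*=1/100$ if $|x|\le10$, and $c_*=1$ otherwise. Define
$$\Xi_+=\{\inf_{k\ge0}|S(z_k)|\ge c_*\},\qquad \Xi=\{\inf_{k\ge0}|S(z_k)|\ge c_*/2\},\qquad \Xi^i=\{\inf_{k\ge0}|S^i(z_k)|\ge c_*/3\}.$$
By (2.1) and (2.2), $\Xi_+(z_1)\subset\Xi(z)\subset\Xi^i(z)$. The event $\Xi^i$ is independent of row $i$. On $\Xi$ we have $|S^i|\asymp|S|\gtrsim1+\eta$. Finally, put
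$$\nu=q+\|\min(1,\operatorname{Im}S)\|_2\le2.$$

**Step 1: decomposition of $Y_i$.** On $\Xi^i$ we have $|S^{ij}|\ge c_*/4$. On that event, $|G^i_{jj}|>K$ forces $|Y_j^i|\ge|S^{ij}|/2$. Chebyshev's inequality in row $j$ and (2.3) give
$$\mathbb P(\Xi^i,\,|G_{jj}^i|>K)\lesssim q\,\mathbb E\min(1,\operatorname{Im}S^{ij})\lesssim q\nu.\tag{2.7}$$
By (2.1), $|G_{jj}^i(z)|>2^kK$ implies $|G^i_{jj}(z_k)|>K$. The latter is impossible if $2^k\eta\ge1$. Applying (2.7) at each $z_k$ gives
$$\mathbb E\,\mathbf 1_{\Xi^i}|G_{jj}^i|^2\mathbf 1(|G_{jj}^i|>K)\lesssim\sum_{k\ge0:\,2^k\eta<1}4^k\,2^{-k}q\lesssim Nq^2.\tag{2.8}$$

We now split $Y_i$.

- Let $Y_i''$ be the modulus of the sum of $G_{jj}^i(|h_{ij}|^2-1/N)$ over those $j$ with $|G^i_{jj}|>K$.
- For the other $j$, split $|h_{ij}|^2$ according to whether $|h_{ij}|\le N^{-1/4}$, and centre both parts. The sum of the small parts has conditional fourth moment $\lesssim N^{-2}\le(q\operatorname{Im}S^i)^2$. The large parts and $h_{ii}$ together contribute at most $KZ_i+K\mathbb EZ_i$.
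- Let $Y_i'$ be the modulus of the off-diagonal part of the quadratic form, plus the modulus of the sum of the small parts, plus $K\mathbb EZ_i$. Then $\mathbb E_i(Y_i')^4\lesssim(q\operatorname{Im}S^i)^2$.

Using (2.8) for $Y_i''$, we obtain
$$|Y_i|\le Y_i'+Y_i''+KZ_i,\qquad \mathbb E\,\mathbf 1_\Xi(Y_i'/|S|)^4\lesssim q^2,\qquad \mathbb E\,\mathbf 1_\Xi(Y_i'')^2\lesssim q^2.\tag{2.9}$$

**Step 2: bad indices.** Call $i$ *bad* if $|Y_i|>|S|/8$. By (2.6) and (2.9), $\mathbb P(\Xi,\ i\text{ bad})\lesssim q^2$.

Put $\epsilon_i=R_i-S$. If $\Xi$ holds and $i$ is not bad, then $|\epsilon_i|\le|S|/4$ and $|G_{ii}|\le K$. Using this at $z_k$, together with (2.1), gives
$$\mathbb P(\Xi,\,|G_{ii}|>2^kK)\lesssim4^{-k}q^2.$$
Hence $\Gamma=\operatorname{av}_i(1+|G_{ii}|)\mathbf 1(i\text{ bad})$ satisfies
$$\mathbb E\,\mathbf 1_\Xi\Gamma+\mathbb E\,\mathbf 1_\Xi\Gamma^{3/2}\lesssim q^2.\tag{2.10}$$

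**Step 3: the event $\Xi_+$ is likely.** Define
$$D=S+S^{-1}-z=\operatorname{av}_i(S^{-1}-R_i^{-1}).$$
On $\Xi$ we have $|D|\le1/(3|S|)+200\Gamma$.

On $\Xi_+(z_1)\setminus\Xi_+(z)$, the event $\Xi$ holds, $c_*/2\le|S|<c_*$, and $\eta<c_*$. If $|x|\le10$, then $|D|\ge1/|S|-11$. If $|x|>10$, then $|D|\ge7$. In both cases $\Gamma\ge1/200$, so this event has probability $O(q^2)$.

The event $\Xi_+(z_k)$ is certain once $2^k\eta\ge1$. Summing over $k$ gives
$$\mathbb P(\Xi_+^c)\lesssim q^2.\tag{2.11}$$
This proves the first bound in (2.5), which is trivial for $q>q_0$.

By (2.1) we now have $\mathbb P(|G_{ii}|>2^kK)\lesssim4^{-k}q^2$. Consequently
$$\mathbb E(|s|-K)_+\lesssim q^2,\qquad \mathbb E\operatorname{Im}S\lesssim\nu(1+\eta),\qquad \mathbb E|Y_i|^2\lesssim q\nu(1+\eta).\tag{2.12}$$

**Step 4: averaging.** We have
$$\theta_j^T\le\min(1,K\operatorname{Im}R_j^T)+\mathbf 1(|G_{jj}^T|>K).$$
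So (2.3), (2.7) and Step 3 give $\|\theta_j\|_2+\|\theta_j^i\|_2\lesssim\nu$.

Let $i\ne j$. The variable $Y_i^j$ is independent of row $j$, and $\mathbb E_iY_i=\mathbb E_iY_i^j=0$. Therefore
$$\mathbb EY_i\overline{Y_j}=\mathbb E(Y_i-Y_i^j)\overline{(Y_j-Y_j^i)}.$$
The difference $Y_i-Y_i^j$ is the centred quadratic form of $G^i-G^{ij}$. By (2.2), its second moment is $\lesssim q^2\nu^2$.

For the terms with $i=j$, use (2.12) and $1/N\le q\nu(1+\eta)$. Since also $|\epsilon_i-Y_i|\le q\theta_i$, we conclude that
$$\|\operatorname{av}_i\epsilon_i\|_2\lesssim q\nu(1+\eta).\tag{2.13}$$

**Step 5: the imaginary part.** For indices that are not bad, use
$$S^{-1}-R_i^{-1}-\epsilon_iS^{-2}=-\epsilon_i^2/(S^2R_i).$$
For bad indices, bound the three terms on the left separately. On $\Xi$ this gives
$$|D|\lesssim|\operatorname{av}_i\epsilon_i|/|S|+\operatorname{av}_i\psi(|\epsilon_i|/|S|)+\Gamma.$$
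It follows that
$$\mathbb E\,\mathbf 1_\Xi|D|\lesssim q\nu,\qquad \|\mathbf 1_\Xi D\|_{3/2}\lesssim q.\tag{2.14}$$
Indeed, the first and third terms are covered by (2.13) and (2.10). The $L^1$ bound for the middle term follows from (2.12). Its $L^{3/2}$ bound follows from (2.9) and (2.6), using $\psi(t)^{3/2}\le t^2$ for $Y_i''$ and $\psi(Z_i/|S|)\lesssim\psi(Z_i)/(1+\eta)$.

Put $d=\min(1,|\operatorname{Im}(s-m)|)$ and $b=\min(1,\operatorname{Im}S_*)$. We claim that on $\Xi_+$,
$$|D|=|s-m|\,\frac{|S+m|}{|S|}\gtrsim d(d+b).$$
If $|S|\ge2$, the fraction is at least $1/2$. The same is true if $|z|>20$, because then $|S|\ge1$ and $|m|\le1/2$. In the remaining case, $|S+m|\ge\operatorname{Im}S+\operatorname{Im}m\gtrsim\operatorname{Im}S+\operatorname{Im}S_*$. This proves the claim.

Since $\nu\le q+b+\|d\|_2$, the bounds (2.11) and (2.14) yield
$$\mathbb Ed^2+b\,\mathbb Ed\lesssim q(q+b+\|d\|_2),\qquad \|d\|_3^2\lesssim q.$$
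The first inequality implies $\mathbb Ed^2+b\,\mathbb Ed\lesssim q(q+b)$. Considering $b\le q$ and $b>q$ separately, we get $\mathbb Ed\lesssim q$. With (2.12),
$$\mathbb E|\operatorname{Im}(s-m)|\lesssim q,\qquad \|d\|_3\lesssim\sqrt q.\tag{2.15}$$
These bounds extend to $q>q_0$, because $\eta\operatorname{Im}s$ increases with $\eta$ and $d\le1$.

**Step 6: the real part.** Let $\langle\cdot\rangle_y$ denote the average over the disc with centre $x+iy$ and radius $y/2$. Integrating the gradient estimate for harmonic functions from $z$ to $x+i\infty$ gives
$$|s(z)-m(z)|\lesssim\int_\eta^\infty\langle|\operatorname{Im}(s-m)|\rangle_y\,\frac{dy}y.$$
With (2.15), this proves (2.4).

We also have
$$\min(1,|s(z)-m(z)|)\lesssim\int_\eta^\infty\langle d\rangle_y\,\frac{dy}y.$$
To see this, fix a large absolute constant $C_0$. If $|\operatorname{Im}(s-m)|\le C_0$ on all the discs, use the previous display. Otherwise $\operatorname{Im}s>C_0$ somewhere on the disc at some height $y$. Harnack's inequality then gives $d=1$ on all discs at heights in $[y,2y]$, so the integral is at least $\log2$.

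Thus $\|\min(1,|s-m|)\|_3\lesssim\sqrt q$. Finally, $1+mR_1=m(Y_1+s^1-m)$, and $|m|\lesssim1/|S|$ when $|s-m|\le1$. The second bound in (2.5) now follows from (2.9), (2.11) and $|m|N^{-1/2}\le\sqrt q$. ∎

## 3. Proof of Theorem 2

Write $R=R_1$, $Y=Y_1$, $\widehat G=G^1$ and $\hat s=s^1$. Let $n_N(x)\in\{0,1\}$ be the number of eigenvalues of $H$ in $(-\infty,x]$ minus the corresponding number for $\widehat H$. Let $n_*$ be the arcsine distribution function on $[-2,2]$.

Since $R=\det(z-H)/\det(z-\widehat H)$, the harmonic function
$$u(z)=\pi^{-1}(\arg R-\arg S_*)\in(-1,1)$$
has boundary values $u_0=n_*-n_N$. Integration by parts gives
$$\Delta_N(f)=\int g\,u_0.\tag{3.1}$$

We have $u=\pi^{-1}\operatorname{Arg}\big(1-mY-m(\hat s-m)\big)$. Define
$$v=-\pi^{-1}\operatorname{Im}(mY),\qquad r=u-v.$$
Then $|r|\lesssim|mY|^2+|\hat s-m|$ deterministically. This follows from Taylor's formula if $|mY|$ and $|\hat s-m|$ are both at most $1/4$, and from $|u|\le1$ otherwise. By (2.2)–(2.4),
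$$\mathbb E|r(z)|\lesssim\mathbb E|mY|^2+\mathbb E|\hat s-m|\lesssim q\qquad(\eta\ge1/N).\tag{3.2}$$

Let $P_t$ be the Poisson semigroup. Write $u_t=u(\cdot+it)$, and similarly $v_t$ and $r_t$. With $t_0=1/N$, define
$$L_N(g)=\int\big[(2-P_{t_0})g\big]\,v_{t_0}.\tag{3.3}$$

**The remainder.** We first show that
$$\|(1-P_t)^2g\|_1\lesssim\omega_g(t).\tag{3.4}$$
Convolve $g$ with an even smooth bump of width $t$ and mass one. The result $\varphi$ satisfies $\|g-\varphi\|_1+t^2\|\varphi''\|_1\lesssim\omega_g(t)$. Also $(1-P_t)^2\varphi=-\int_0^t\int_0^tP_{a+b}\varphi''\,da\,db$. These two facts give (3.4).

Put $g_t=(2+P_t)(1-P_t)^2g$ and $I(t)=\int[(2-P_t)g]\,r_t$. The function $r$ is bounded and harmonic on $\{\eta\ge t\}$, so $r_{2t}=P_tr_t$. Hence
$$I(t)-I(2t)=\int g_tr_t.$$
By (3.2), $\mathbb E|I(t)|\to0$ as $t\to\infty$. Therefore
$$\Delta_N(f)-L_N(g)=\int\big[(1-P_{t_0})^2g\big]u_0+\sum_{k\ge0}\int g_{2^kt_0}\,r_{2^kt_0}.$$
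By (3.2) and (3.4), the right side has $L^1(\mathbb P)$ norm $\lesssim\varepsilon_N(g)$.

**The linear term.** With $\tilde g=(2-P_{t_0})g$, we have
$$L_N(g)=h_{11}\int(P_{t_0}\tilde g)\rho+\Big[a_1^*\phi(\widehat H)a_1-N^{-1}\operatorname{Tr}\phi(\widehat H)\Big],\tag{3.5}$$
where
$$\phi(\lambda)=-\frac1\pi\operatorname{Im}\int\frac{\tilde g(x)m(x+it_0)}{\lambda-x-it_0}\,dx.$$
So $L_N(g)$ is centred. The Hilbert transform is bounded on $L^2$, so $\phi=P_{t_0}\phi_0$ with $\|\phi_0\|_2\lesssim\|g\|_2$. Jensen's inequality and (2.4) give
$$N^{-1}\mathbb E\operatorname{Tr}\phi(\widehat H)^2\le\frac1\pi\int\phi_0(x)^2\,\mathbb E\operatorname{Im}\hat s(x+it_0)\,dx\lesssim\|g\|_2^2.$$
This proves the variance bound.

The statements about the mean follow from $\omega_g(t)\lesssim\min(1,t)$ for $g\in BV\cap L^1$, and $\omega_g(t)\lesssim\min(1,t^2)$ for $g\in C_c^2$. ∎

We record two consequences. For $g\in\mathcal G$, dominated convergence gives
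$$\sqrt M\,\varepsilon_M(g)=\sum_{k\ge0}2^{-k/2}\,\frac{\omega_g(2^k/M)}{\sqrt{2^k/M}}\longrightarrow0\qquad(M\to\infty).\tag{3.6}$$
The Poisson kernel $p_z(t)=\pi^{-1}\operatorname{Im}(t-z)^{-1}$ satisfies $\int p_zu_0=u(z)$ and $\omega_{p_z}(t)\lesssim\min(1,t^2/\eta^2)$. So Theorem 2 and (3.2) give
$$\mathbb E|L_N(p_z)-v(z)|\lesssim q\qquad(\eta\ge1/N).\tag{3.7}$$

## 4. Proofs of Theorems 1 and 3

Let $y=(x_{j1})_{j\ge2}$. We use a version of the standard central limit theorem for quadratic forms.

**Lemma 8.** Assume (A) and (B). Let $A$ be deterministic and Hermitian, with $\|A\|=o(\sqrt N)$, $\|A\|_{HS}^2=O(N)$ and $\max_j|A_{jj}|=O(1)$. Suppose that
$$\frac1N\Big[(\sigma_4-1)\sum_jA_{jj}^2+\sum_{j\ne k}\big(|A_{jk}|^2+|\sigma_2|^2A_{jk}^2\big)\Big]\to V.\tag{4.1}$$
Then $N^{-1/2}(y^*Ay-\operatorname{Tr}A)\Rightarrow\mathcal N(0,V)$.

*Proof.* The left side of (4.1) is the variance. Let $A_-$ be the strictly lower triangular part of $A$, and let $b=A_-y$. The form is the sum of the martingale differences
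$$N^{-1/2}\big[A_{kk}(|y_k|^2-1)+2\operatorname{Re}(\bar y_kb_k)\big].$$
The first terms satisfy Lindeberg's condition by (B). The second terms do so because
$$N^{-2}\sum_k\mathbb E|b_k|^4\lesssim N^{-2}\|A\|^2\|A\|_{HS}^2\to0.$$

The random part of the sum of conditional variances is a linear combination of $N^{-1}\sum|b_k|^2$, $N^{-1}\sum b_k^2$, $N^{-1}\sum\alpha_kb_k$ and their conjugates. Here the $\alpha_k$ are bounded and deterministic. In terms of the Schatten norm, the first two have variance $\lesssim N^{-2}\|A_-\|_{S_4}^4$, and the third has variance $\lesssim N^{-1}\|A_-\|_{S_4}^2$.

Triangular truncation is bounded on $S_4$ uniformly in the dimension (Macaev's theorem [GK]). Hence $\|A_-\|_{S_4}^4\lesssim\|A\|^2\|A\|_{HS}^2=o(N^2)$. The martingale central limit theorem applies. ∎

By conditioning and passing to subsequences, the lemma also applies to random $A$ independent of $y$, when the hypotheses hold in probability.

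### Proof of Theorem 1

Under (A) and (B), $\|H\|\to2$ in probability. This is the Bai–Yin theorem for triangular arrays under a fourth-moment Lindeberg condition; see [BS, Section 5.1] and [ORS]. We may therefore assume $g=f'\in\mathcal G$.

Let $X_N(g)$ be $\sqrt N$ times the bracket in (3.5). It is independent of $x_{11}$, and the coefficient of $h_{11}$ in (3.5) tends to $c_0$. Theorem 2 and (3.6) give the claimed decomposition.

We have $\mathbb EX_N(g)^2\lesssim\|g\|_2^2$, and $V_f$ is a continuous quadratic form in $g\in L^2$. So it suffices to prove convergence of $X_N(g)$ on a dense subset of $L^2$. We take finite real combinations $g=\sum_l\alpha_lp_{\zeta_l}$. By (3.7),
$$X_N(g)=N^{-1/2}(y^*Ay-\operatorname{Tr}A)+o_{\mathbb P}(1),\qquad A=-\frac1\pi\sum_l\alpha_l\operatorname{Im}\big[m(\zeta_l)\widehat G(\zeta_l)\big].\tag{4.2}$$
Here $\|A\|=O(1)$, so only (4.1) remains to be checked. We use the familiar relation between Chebyshev polynomials and paths; compare [FS].

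Let $(\Pi_k)_{ij}$ be the sum of $h_{i_0i_1}\cdots h_{i_{k-1}i_k}$ over self-avoiding paths from $i$ to $j$ in $\{2,\dots,N\}$. Set $\Pi_0=I$ and $\Pi_{-1}=0$. Write $[M]^2=N^{-1}\mathbb E\|M\|_{HS}^2$. Then $[\Pi_k]\le1$, and we claim that for fixed $k$,
$$[\widehat H\Pi_k-\Pi_{k+1}-\Pi_{k-1}]\to0.\tag{4.3}$$

Multiplying by $\widehat H$ prepends a step $i\to j$ to a self-avoiding path starting at $j$. If $i$ is a new vertex, we obtain $\Pi_{k+1}$. If $i$ is the second vertex of the path, we obtain a factor $|h_{ij}|^2$. Replacing this factor by $1/N$ gives $(1+O(k/N))\Pi_{k-1}$.

Each remaining term contains a diagonal entry, a cycle, or a factor $|h_{ij}|^2-1/N$. It involves $k+1$ vertices, is a product of independent centred factors, and has second moment $O(N^{-k-1})$. Terms with different edge sets are orthogonal. So the sum $M$ of these terms has $[M]^2=O(1/N)$, which proves (4.3).

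For fixed $z$, use (4.3), $m^2+zm+1=0$, $|m|<1$ and $\|\widehat G\|\le1/\eta$ to get
$$\lim_{n\to\infty}\limsup_{N\to\infty}\Big[\widehat G(z)-\sum_{k\le n}m(-m)^k\Pi_k\Big]=0.$$
Also $\int U_k(t)(t-z)^{-1}\rho(t)\,dt=m(-m)^k$. Hence $A$ is approximated in the same sense by $\sum_{k\ge0}c_{k+1}\Pi_k$.

For $k\ge1$ the matrix $\Pi_k$ has zero diagonal, so $N^{-1}\sum_jA_{jj}^2\to c_1^2$ in probability. A self-avoiding path is determined by its edge set and its starting point. Therefore
$$N^{-1}\mathbb E\operatorname{Tr}\Pi_k\Pi_l\to\delta_{kl},\qquad N^{-1}\mathbb E\operatorname{Tr}\Pi_k\Pi_l^{\mathsf T}\to\delta_{kl}\tau_{k+1}.$$
So the means of $N^{-1}\operatorname{Tr}A^2$ and $N^{-1}\operatorname{Tr}AA^{\mathsf T}$ converge to $\sum_{k\ge1}c_k^2$ and $\sum_{k\ge1}\tau_kc_k^2$.

Resampling one row of $\widehat H$ changes $A$ by a matrix of bounded rank and norm. By the Efron–Stein inequality, both normalized traces have variance $O(1/N)$. This proves (4.1) with $V=V_f$.

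For the shifted statistic, condition on $x_{11}$ with $|x_{11}|\le\Lambda$. The proof of the two bounds in Theorem 2 remains valid, with constants depending on $\Lambda$. Apply them to $g(\cdot-h_{11})-g$. This function has modulus at most $2\omega_g$, and its $L^2$ norm tends to zero. Hence
$$\Delta_N(f(\cdot-h_{11}))-\Delta_N(f)=o_{\mathbb P}(N^{-1/2}).$$
The arcsine density is smooth away from $\pm2$ and lies in $L^{p/(p-1)}$. Therefore $\Omega_{f(\cdot-t)}=\Omega_f-t\Omega_{f'}+o(t)$, which completes the proof. ∎

### Proof of Theorem 3

Put $g=f'$ and $g^{(N)}=\ell^{-1/2}g((\cdot-E)/\ell)$. Then
$$\|g^{(N)}\|_2=\|g\|_2,\qquad \sqrt N\varepsilon_N(g^{(N)})=\sqrt{N\ell}\,\varepsilon_{N\ell}(g)\to0.$$
As before, it suffices to treat $g=\sum_l\alpha_lp_{\zeta_l}$. By (3.7), the statistic equals $N^{-1/2}(y^*Ay-\operatorname{Tr}A)+o_{\mathbb P}(1)$, where
$$A=-\frac{\sqrt\ell}\pi\sum_l\alpha_l\operatorname{Im}\big[(m\widehat G)(E+\ell\zeta_l)\big].$$
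Here the coefficient of $x_{11}$ is $O(\sqrt\ell)$ and has been absorbed in the error. We have $\|A\|\lesssim\ell^{-1/2}=o(\sqrt N)$.

**The trace of $A^2$.** By (2.4), $\hat s(E+\ell\zeta)\to m(E+i0)$ in $L^1(\mathbb P)$, locally uniformly in $\zeta$. Use the resolvent identity, and Cauchy's formula at coinciding points. For $\zeta,\zeta'$ in the upper half-plane this gives, in probability,
$$\frac\ell N\operatorname{Tr}\widehat G(E+\ell\zeta)\widehat G(E+\ell\zeta')\to0,\qquad \frac\ell N\operatorname{Tr}\widehat G(E+\ell\zeta)\widehat G(E+\ell\overline{\zeta'})\to\frac{2\pi i\rho(E)}{\zeta-\overline{\zeta'}}.$$
Now $|m(E+i0)|=1$ and $\int p_\zeta p_{\zeta'}=\pi^{-1}\operatorname{Re}\big(i/(\zeta-\overline{\zeta'})\big)$. Hence $N^{-1}\operatorname{Tr}A^2\to\rho(E)\|g\|_2^2$.

We prove the next two estimates for $G$. They apply to $\widehat G$ after rescaling $\widehat H$ by $\sqrt{N/(N-1)}$.

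**The diagonal.** The last bound in (3.2) holds for every row $j$. It gives $\mathbb P(|G_{jj}|>2)\lesssim q$. It also shows that $G_{jj}-m\to0$ in probability as $q\to0$, uniformly in $j$. As in (2.8), we get $\mathbb E|G_{jj}|^2\lesssim1+q/\eta$. Therefore
$$N^{-1}\sum_j\mathbb EA_{jj}^2\lesssim\ell+(N\ell)^{-1}\to0,$$
and we may delete the diagonal of $A$. In the real case Lemma 8 now finishes the proof.

**The transposed term when $|\sigma_2|<1$.** Let $G$ and $G'$ be resolvents at two of the points $E+\ell\zeta_l$ or their conjugates. Put
$$J_j=\ell(GG'^{\mathsf T})_{jj},\qquad J=\operatorname{av}_j|J_j|.$$
By the Ward identity, $|J_j|\lesssim|\operatorname{Im}G_{jj}|+|\operatorname{Im}G_{jj}'|$. For a uniformly random index $j$, the right side converges in probability to a constant. By (2.4), its mean converges to the same constant. Thus $|J_j|$ is uniformly integrable.

With $M=G^j(G'^j)^{\mathsf T}$, Schur's formula gives
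$$J_j=G_{jj}G_{jj}'\,\big(\ell+\ell\,a_j^*M\bar a_j\big).$$
The conditional variance of $\ell a_j^*M\bar a_j$ is $\lesssim|\operatorname{Im}s^j|/(N\ell)$. Its conditional mean has modulus at most
$$|\sigma_2|\,\ell\operatorname{av}_k|M_{kk}|\le|\sigma_2|J+O\big((N\ell)^{-1}\big),$$
because $M-GG'^{\mathsf T}$ has rank at most two and norm $O(\ell^{-2})$.

Since $|G_{jj}G_{jj}'|\to1$ in probability, $(|J_j|-|\sigma_2|J)_+\to0$ in probability. Uniform integrability gives $\mathbb EJ\le|\sigma_2|\mathbb EJ+o(1)$. Hence $\mathbb EJ\to0$, and so $N^{-1}\operatorname{Tr}AA^{\mathsf T}\to0$ in probability. Lemma 8 finishes the proof. ∎

## 5. Proof of Theorem 4

The finite-dimensional distributions in (a) converge by Theorem 1, applied to linear combinations of the functions $|\cdot-E|$.

For tightness, Step 0 allows us to assume $|h_{ij}|\le\delta$. The event $\mathcal A=\{Z_1\le\Lambda N^{-1/2}\}$ has probability $1-O(1/\Lambda)$. So it suffices to prove tightness on $\mathcal A$ for each fixed $\Lambda$.

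**(a)** Since $|u|\lesssim\min(1,|1+mR|)$, (2.5) gives
$$\|\mathbf 1_{\mathcal A}u(x+it)\|_3\lesssim\Lambda(Nt)^{-1/2}\qquad(x\in\mathbb R,\ t>0).$$
Let $g$ be the indicator of an interval $I$, so that $\omega_g(t)\lesssim\min(t,|I|)$. Telescoping as in Section 3, now over all dyadic scales, gives
$$\int_Iu_0=\sum_{t\in2^{\mathbb Z}}\int g_tu_t.$$
By Minkowski's inequality and (3.4),
$$\Big\|\mathbf 1_{\mathcal A}\sqrt N\int_Iu_0\Big\|_3\lesssim\Lambda\sum_{t\in2^{\mathbb Z}}\frac{\min(t,|I|)}{\sqrt t}\lesssim\Lambda|I|^{1/2}.\tag{5.1}$$

By (3.1), $W_N(E)-W_N(E')=2\sqrt N\int_E^{E'}u_0$. Therefore
$$\mathbb E\,\mathbf 1_{\mathcal A}|W_N(E)-W_N(E')|^3\lesssim\Lambda^3|E-E'|^{3/2}.$$
With probability tending to one, $\|H\|<3$, and then $W_N(E)=\mp x_{11}$ for $\pm E\ge3$. Kolmogorov's criterion gives tightness in the uniform norm.

The shifted process equals
$$W_N(E+h_{11})+\sqrt N\big(\Omega(E+h_{11})-\Omega(E)\big).$$
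By tightness and the uniform continuity of $\Omega'$, this is $W_N(E)+x_{11}\Omega'(E)+o_{\mathbb P}(1)$, uniformly in $E$.

**(b)** Put $\eta_*=N^{-3/5}$. Consider the points $x+it$ with $t=2^k\eta_*\le1$, $k\ge0$, and $x\in t\mathbb Z\cap[-5,5]$. By (2.5) and a union bound, $|G_{11}|\le K$ at all of them, except with probability $O(N^{-2}\eta_*^{-3})=o(1)$.

We also have $|(\log G_{11})'|\le1/\eta$, and $\|H\|<3$ with probability tending to one. So there is an event $\mathcal B$ of probability $1-o(1)$ on which $|G_{11}(z)|\le C$ whenever $\eta\ge\eta_*$.

Since $G_{11}-m=G_{11}(1+mR)$, on $\mathcal B$ we have
$$|G_{11}-m|\lesssim\min(1,|1+mR|)\qquad(\eta\ge\eta_*).$$
The derivative of $P_{\eta_*}\Theta_N$ is $\sqrt N\pi^{-1}\operatorname{Im}(G_{11}-m)(\cdot+i\eta_*)$. So the proof of (5.1) gives the same bound for the increments of $P_{\eta_*}\Theta_N$ on $\mathcal A\cap\mathcal B$.

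On $\mathcal B$ we also have $\mathbf 1_I(H)_{11}\lesssim|I|+\eta_*$ for every interval $I$. Hence
$$\|\Theta_N-P_{\eta_*}\Theta_N\|_\infty\lesssim\sqrt N\eta_*\log N\to0.$$
Finally, $\Theta_N(-3)=0$ when $\|H\|<3$. Kolmogorov's criterion finishes the proof. ∎

## 6. Proof of Theorem 5

It suffices to prove
$$N\,\mathbb E\Delta_N(f)^2\lesssim\|f'\|_2^2\qquad\text{for }f\in C_c^\infty(-3,3).\tag{6.1}$$
Indeed, (6.1) extends to $H_0^1(-3,3)$ by continuity. The theorem then follows from Theorem 1 by approximation and localization.

**The variance.** Let $\mathsf h_j$ be the orthonormal Hermite polynomials for the standard Gaussian measure $\gamma$. Put
$$\Phi(x)=f(x/\sqrt N),\qquad \Phi_{jk}=\int\Phi\,\mathsf h_j\mathsf h_k\,d\gamma,\qquad \Phi_{-1,k}=0.$$
The eigenvalues $\lambda_i$ of $\sqrt NH$ have density $\frac1{N!}\det[\mathsf h_j(\lambda_i)]_{0\le j<N}^2$ with respect to $\gamma^{\otimes N}$.

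For $j<N\le k$, replace $\mathsf h_j$ by $\mathsf h_k$ in this determinant and divide by the original determinant. Call the ratio $\Psi_{jk}^N$. These variables are centred and orthonormal. Multilinearity of the determinant gives
$$\operatorname{Tr}f(H)=\sum_{j<N}\Phi_{jj}+\sum_{j<N\le k}\Phi_{jk}\Psi_{jk}^N.\tag{6.2}$$
The same holds for $\widehat H$, with the same $\Phi$ and with $N-1$ in place of $N$.

Given the $\lambda_i$, the eigenvalues of $\sqrt N\widehat H$ have density proportional to their Vandermonde determinant on the interlacing set [Ba]. Integrate each of them between consecutive $\lambda_i$, using that $\mathsf h_l$ has primitive $\mathsf h_{l+1}/\sqrt{l+1}$. Normalizing by the same computation for the constant function gives
$$\mathbb E\big[\Psi_{j-1,k-1}^{N-1}\mid\lambda\big]=\sqrt{j/k}\;\Psi_{jk}^N\qquad(1\le j<N\le k).$$
Therefore
$$\operatorname{Var}\Delta_N(f)=\sum_{j<N\le k}\Big(\Phi_{jk}-\sqrt{j/k}\,\Phi_{j-1,k-1}\Big)^2+\sum_{j<N\le k}\frac{k-j}k\,\Phi_{j-1,k-1}^2.$$

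Gaussian integration by parts gives
$$\sqrt k\,\Phi_{jk}-\sqrt j\,\Phi_{j-1,k-1}=(\Phi')_{j,k-1},\qquad \sum_{k\ge0}(k-j)\Phi_{jk}^2=\int\Phi'^2\mathsf h_j^2\,d\gamma.$$
So each of the two sums in the variance is at most $N^{-1}\sum_{j<N}\int\Phi'^2\mathsf h_j^2\,d\gamma$. For the first sum this is Bessel's inequality. For the second, sum the last identity over $j<N-1$ and note that the terms with $k<N-1$ cancel.

Any $\varphi$ in the span of the first $N$ Hermite functions satisfies
$$\|\varphi\|_\infty^2\le\|\varphi\|_2\|\varphi'\|_2\le\sqrt N\|\varphi\|_2^2.$$
Hence the measure $\sum_{j<N}\mathsf h_j^2\,d\gamma$ has Lebesgue density at most $\sqrt N$. This gives $\operatorname{Var}\Delta_N(f)\le2\|f'\|_2^2/N$.

**The mean.** By (6.2),
$$\mathbb E\big[\operatorname{Tr}f(H)-\operatorname{Tr}f(\widehat H)\big]=\int\Phi\,\mathsf h_{N-1}^2\,d\gamma.$$
So $\mathbb En_N$ is nondecreasing.

Let $\chi\ge0$ be a fixed smooth bump, rescaled to have mass one and support in $[x,x+\ell]$ or in $[x-\ell,x]$. Theorem 2 gives $|\int\chi\,\mathbb Eu_0|\lesssim1/(N\ell)$. Put $d=\big||x|-2\big|$. By monotonicity of $\mathbb En_N$ and $n_*$,
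$$|\mathbb Eu_0(x)|\lesssim\frac1{N\ell}+n_*(x+\ell)-n_*(x-\ell)\lesssim\frac1{N\ell}+\frac\ell{\sqrt d}.$$
Choose $\ell=N^{-1/2}d^{1/4}$. Then $|\mathbb Eu_0(x)|\lesssim N^{-1/2}d^{-1/4}$, so $\|\mathbb Eu_0\|_{L^2[-3,3]}\lesssim N^{-1/2}$. With (3.1) and the Cauchy–Schwarz inequality, this proves (6.1). ∎

## 7. Proof of Proposition 6

**(a)** We have
$$\sqrt N\Delta_N(x^2)=2N^{-1/2}\sum_{j>1}(|x_{1j}|^2-1)+o_{\mathbb P}(1).$$
By the converse of the central limit theorem, this is tight only if $|x_{12}|^2$ has finite variance.

**(b)** By the inclusions between these spaces, it suffices to consider $W^{s,1}$ with $1<s<3/2$ and $H^s$ with $1/2<s<1$. Let $\mathcal X$ be the closed subspace of functions supported in $[-1,1]$. It embeds continuously in $C[-1,1]$.

Suppose that $\sqrt N\Delta_N(f)$ is tight for every $f\in\mathcal X$. Then the closed sets
$$\Big\{f\in\mathcal X:\ \sup_N\mathbb P\big(\sqrt N|\Delta_N(f)|>n\big)\le\tfrac1{10}\Big\},\qquad n\ge1,$$
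cover $\mathcal X$. By Baire's theorem and linearity, there is a constant $C$ such that
$$\mathbb P\big(\sqrt N|\Delta_N(f)|>C\|f\|_{\mathcal X}\big)\le\tfrac15\qquad\text{for all }N\text{ and }f.$$
For smooth $f$, the independent Gaussian component in Theorem 1 then forces $V_f\lesssim\|f\|_{\mathcal X}^2$.

Our assumptions give $\inf_{k\ge2}\kappa_k>0$. Integration by parts gives $|c_0|+|c_1|\lesssim\|f\|_\infty$. By Parseval's identity, $\|f'\|_2\lesssim\|f\|_{\mathcal X}$ for all smooth $f\in\mathcal X$.

Apply this to $f(\cdot/\ell)$ for a fixed bump $f$, and let $\ell\to0$. The left side is of order $\ell^{-1/2}$. The right side is $O(\ell^{1-s})$ for $W^{s,1}$ and $O(\ell^{1/2-s})$ for $H^s$. In both cases this is a contradiction. ∎
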